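\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathrm{m}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Polynomials of bounded Mahler measure]{Counting polynomials of bounded Mahler measure and Boyd's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyd's conjecture on the range of the Mahler measure suggests that only $D^{O(1)}$ irreducible integer polynomials of degree at most $D$ have bounded measure. We prove the upper bound $\exp(O(\log^6D))$ for irreducible polynomials whose Newton polytope has dimension at least two and a bounded number of vertices. Reciprocal and non-tempered polynomials are included. We also obtain the bound $\exp(O(\log^4D))$, in any fixed number of variables and with no other hypothesis, for polynomials with polynomially bounded coefficients. The proofs combine a quantitative form of Kronecker's theorem in several variables with a prediction inequality for Taylor coefficients.
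\end{abstract}

\section{Introduction}\label{S:intro}
Let $\T^n$ be the unit torus in $\C^n$, with its Haar probability measure. For a nonzero Laurent polynomial $P\in\C[x_1^{\pm1},\ldots,x_n^{\pm1}]$, the logarithmic and the exponential Mahler measures are
\[
\m(P)=\int_{\T^n}\log|P|,\qquad \M(P)=e^{\m(P)}.
\]
Our results are stated in terms of the Newton polytope, so we first fix some terminology.

\begin{definition}\label{D:sides}
Let $P=\sum c_\alpha x^\alpha$ and let $\Delta(P)$ be its Newton polytope. The \textit{dimension} of $P$ is that of $\Delta(P)$. For a face $\tau$ of $\Delta(P)$ we put $P_\tau=\sum_{\alpha\in\tau}c_\alpha x^\alpha$. If $\tau$ is an edge, then $P_\tau$ is a monomial times a polynomial in one primitive monomial. We call $P$ \textit{tempered} if, for every edge, all zeros of this univariate polynomial are roots of unity. For $n=2$ this is the definition of \cite{RV}.
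\end{definition}

Boyd \cite{Boyd98} conjectured that the Mahler measures of many tempered polynomials are rational multiples of $L$-values of elliptic curves. One of his families is
\[
Q_k=(1+x)(1+y)(x+y)-kxy.
\]
Mellit \cite{Mellit} proved the cases of conductor $14$. Meemark and Samart \cite{MS} proved those of conductor $30$, by passing through a non-tempered family. The number $\M(Q_1)=1.255433\ldots$ is also the smallest known measure of an irreducible two-dimensional integer polynomial \cite{BM}. In fact, this subject grew out of an earlier question of Boyd \cite{BoydSpec}: which integer polynomials have small measure?

Boyd conjectured in \cite{BoydSpec} that the measures of all integer polynomials, in any number of variables, form a closed set. This would answer Lehmer's question. Smyth \cite[\S~``Questions and conjectures'']{Smyth18} proposed a stronger statement: the measures below a given bound all arise from finitely many polynomials by monomial substitutions. Closedness is known for polynomials of bounded length \cite{Smyth18} and for polynomials with a bounded number of terms \cite{DS}. Suppose that the irreducible polynomials of bounded measure are themselves factors of such substitutions, with exponents polynomially bounded in their degree. Then only $D^{O(1)}$ of them have degree at most $D$.

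The counting results that we know of are far from this prediction. Dubickas and Konyagin \cite{DK} showed that the number of $P\in\Z[x]$ of degree $D$ and bounded measure is $\exp(O(D))$, and Chern and Vaaler \cite{CV} found the asymptotics when the degree is fixed and the measure grows. A bound that includes the reducible polynomials must be exponential in a power of $D$, because there are $\exp((c+o(1))\sqrt D)$ products of cyclotomic polynomials of degree $D$, with $c>0$ \cite{BMont}. The classical method of Salem \cite{Salem} and Cantor \cite{Cantor} applies to the power series of $P(x)/P(1/x)$. It gives no information when $P$ is reciprocal, as $Q_1$ and the other smallest known examples are.

The main purpose of this paper is to prove the predicted bound, up to a power of $\log D$ in the exponent, in dimension at least two and for polytopes with boundedly many vertices. Throughout, $C$ denotes an absolute constant, which may change from line to line. We assume $D\ge2$ and $M\ge1$, and degrees are taken in each variable separately.

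\begin{theorem}\label{T:Main}
Consider the nonzero $P\in\Z[x_1,\ldots,x_n]$ of degree at most $D$ such that $\M(P)\le M$, the polytope $\Delta(P)$ has at most $V$ vertices, and $P$ has no one-dimensional factor over $\Q$. Their number is at most
\[
\exp\left(C(2M)^{9V}(n\log D)^6\right).
\]
The number of tempered polynomials among them is at most
\[
\exp\left(CV^3M^9(n\log D)^6\right).
\]
\end{theorem}

The condition on the factors holds for every irreducible polynomial of dimension at least two. It cannot be dropped, as the polynomials $(1+y)g(x)$ with $g$ a product of cyclotomic polynomials show. Nothing is assumed about the edge polynomials, and Lehmer's conjecture is not used. The following special case is immediate.

\begin{corollary}\label{Co:dilate}
Fix $M$ and a lattice polytope $\Delta$ of dimension at least two. The number of irreducible integer polynomials with Newton polytope $D\Delta$ and $\M(P)\le M$ is $\exp(O(\log^6D))$.
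\end{corollary}

Our second result has no hypothesis on the polytope or on the factors, and it applies to one variable as well. It covers the polynomials with coefficients $0,\pm1$, which are a standard search space for small measures.

\begin{theorem}\label{T:Height}
Let $H\ge1$. The number of nonzero $P\in\Z[x_1,\ldots,x_n]$ of degree at most $D$, with coefficients in $[-H,H]$ and $\M(P)\le M$, is at most
\[
\exp\left(CM^8(n\log D)^2(n\log D+\log H)^2\right).
\]
\end{theorem}

Table~\ref{Ta:count} compares these theorems with the lower bounds proved in Section~\ref{S:lower}. In the last row the logarithm of the count is thus bounded above and below by powers of $M$ and $\log D$.

\begin{table}[ht]
\centering\def\arraystretch{1.2}
\begin{tabular}{|c|c|c|}
\hline
Polynomials with $\M(P)\le M$ & Lower bound & Upper bound\\ \hline
$n=1$, $M$ fixed & $\sqrt D$ \cite{BMont} & $D$ \cite{DK}\\ \hline
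$n=1$, $M$ fixed, coefficients $0,\pm1$ & $\log^2D$ & $\log^4D$\\ \hline
irreducible, tempered, $\Delta(P)=[0,D]^2$ & $M^2\log D$ & $M^9\log^6D$\\ \hline
\end{tabular}
\caption{The logarithm of the count, up to constant factors. The last lower bound is for $D$ a power of $2$ and $6\le M^2\le D/2$.}
\label{Ta:count}
\end{table}

The hypothesis on the dimension enters through a purely analytic statement. Boyd \cite{BoydKr} and Smyth \cite{Smyth81} extended Kronecker's theorem to several variables: an integer polynomial with $\m(P)=0$ is a product of one-dimensional polynomials and a monomial. We prove a stable version of this. Let $v_0,\ldots,v_r$ be distinct vertices of $\Delta(P)$ such that each $\tau_j=[v_{j-1},v_j]$ is an edge. We call
\begin{equation}\label{E:Q}
Q=c_{v_0}x^{v_0}\prod_{j=1}^r\frac{P_{\tau_j}}{c_{v_{j-1}}x^{v_{j-1}}}
\end{equation}
a \textit{boundary product} of $P$.

\begin{theorem}\label{T:Stable}
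Let $P\in\C[x_1,\ldots,x_n]$ be nonzero and of degree at most $D$. Suppose that $\Delta(P)$ has at most $V$ vertices and that $|c_v|\ge1$ at each of them. Then $P$ has a boundary product $Q$ such that
\[
\int_{\T^n}\bigl|\log|P/Q|\bigr|\le CV(1+\m(P))(n\log D)^2.
\]
\end{theorem}

Theorem~\ref{T:Stable} is proved in Section~\ref{S:stable}. In Section~\ref{S:predict} we show that the Taylor coefficients of a function such as $P/Q$ can be predicted from the preceding ones, with few errors. The counting theorems follow in Section~\ref{S:count}. We do not prove Boyd's conjecture itself; Section~\ref{S:remarks} describes what is missing.

We shall use three standard facts. For $P\neq 0$ of degree at most $D$ in $n$ variables, and for every face $\tau$ of $\Delta(P)$,
\begin{equation}\label{E:facts}
\sum_\alpha|c_\alpha|\le2^{nD}\M(P),\qquad \m(P_\tau)\le\m(P);
\end{equation}
see \cite{Mahler} and \cite{Smyth81}. In particular, $|c_v|\le\M(P)$ at every vertex $v$. Finally, Lawton's theorem \cite{Lawton} gives, for every nonzero Laurent polynomial $R$,
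\begin{equation}\label{E:Lawton}
\lim_{K\to\infty}\m(R_K)=\m(R),\qquad\text{where } R_K(z)=R(z,z^K,\ldots,z^{K^{n-1}}).
\end{equation}

\section{Proof of Theorem~\ref{T:Stable}}\label{S:stable}
In two variables, we follow the roots of $P(\,\cdot\,,y)$ as $y$ moves along a ray from $0$ to the unit circle. Their arguments start at those of the roots of the edge polynomials. The total displacement of the arguments is bounded by the area of the coamoeba, and we bound this area by the Mahler measure. The general case is then obtained by averaging.

\subsection{The area of the coamoeba}
For a nonzero Laurent polynomial $G(z,w)$, let $Z(G)$ be its divisor in $(\C^\times)^2$. For a Borel set $U$, put
\[
\A(G;U)=\int_{Z(G)\cap U}|\d\arg z\wedge\d\arg w|,
\]
where components are counted with multiplicity. Bounds for this quantity in terms of the area of the Newton polygon are well known \cite{MR,Nisse08}. The idea of estimating it by following arguments of roots along rays also appears in \cite{Nisse26}. We need a bound that is logarithmic in the degree.

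\begin{lemma}\label{L:bidisc}
Let $G\in\C[z,w]$ have degree at most $k$, where $k\ge2$. Suppose that $G(0,0)\ne0$ and $\m(G)-\log|G(0,0)|\le\mu$. Then
\[
\A\bigl(G;\{|z|<1,\ |w|<1\}\bigr)\le C(1+\mu)\log(k+\mu).
\]
\end{lemma}

\begin{proof}
Write $a=-\log|z|$ and $b=-\log|w|$. Consider the measures
\[
\sigma_z=|\d a\wedge\d\arg z|,\qquad\sigma_w=|\d b\wedge\d\arg w|
\]
on $Z(G)$. In a local holomorphic parameter their densities are $|z'/z|^2$ and $|w'/w|^2$, while that of $|\d\arg z\wedge\d\arg w|$ is at most $|z'/z|\,|w'/w|$. Hence
\begin{equation}\label{E:CS}
\A(G;S)\le\sqrt{\sigma_z(S)\,\sigma_w(S)}
\end{equation}
for every Borel set $S$.

Fix $b>0$. For $t\ge0$, let $n_b(t)$ be the average, over the circle $|w|=e^{-b}$, of the number of roots of $G(\,\cdot\,,w)$ with $a\ge t$. Clearly $n_b(t)\le k$. By Jensen's formula,
\[
J_b(t):=\int_t^\infty n_b(s)\,\d s
\]
is the average of $\log|G(z,w)/G(0,w)|$ over $|z|=e^{-t}$, $|w|=e^{-b}$. Subharmonicity in $w$ gives $J_b(0)\le\mu$.

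We also need decay for large $t$. On the same torus, \eqref{E:facts} yields
\[
|G(z,w)-G(0,w)|\le4^ke^{\mu-t}|G(0,0)|.
\]
The quotient $G(0,w)/G(0,0)$ is a product of $k$ factors $1-cw$, and $\int_{\T}|1-cu|^{-1/2}$ is bounded uniformly in $c\in\C$. By H\"older's inequality, the average of $|G(0,w)/G(0,0)|^{-1/(2k)}$ is at most $C$. Since $\log(1+s)\le2k\,s^{1/(2k)}$ for $s\ge0$, we obtain
\[
J_b(t)\le Ck\,e^{(\mu-t)/(2k)}.
\]

For $i,j\in\Z$, let $S_{ij}$ be the part of $Z(G)$ where $2^i\le a<2^{i+1}$ and $2^j\le b<2^{j+1}$. Define
\[
p_{ij}=\frac{2^{i-j}}{2\pi}\sigma_w(S_{ij}),\qquad q_{ij}=\frac{2^{j-i}}{2\pi}\sigma_z(S_{ij}).
\]
Then $p_{ij}$ is the mean of $2^i\bigl(n_b(2^i)-n_b(2^{i+1})\bigr)$ over $2^j\le b<2^{j+1}$. Using $J_b(0)\le\mu$ and $2^in_b(2^i)\le2J_b(2^{i-1})$, we find
\[
\sum_ip_{ij}\le\mu,\qquad p_{ij}\le\lambda_i:=\min\left\{2^ik,\ \mu,\ Ck\,e^{(\mu-2^{i-1})/(2k)}\right\}.
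\]
By symmetry, $\sum_jq_{ij}\le\mu$ and $q_{ij}\le\lambda_j$.

Let $I$ be the set of $i$ with $1/k\le2^i\le4(k+\mu)^2$, so that $|I|\le C\log(k+\mu)$. If $2^i<1/k$, then $\sqrt{\lambda_i}\le\sqrt{2^ik}$. If $2^i>4(k+\mu)^2$, then
\[
\sqrt{\lambda_i}\le C\sqrt k\,e^{-2^i/(16k)}\le Ck^{3/2}2^{-i}.
\]
Thus $\sum_{i\notin I}\sqrt{\lambda_i}\le C$. We apply the Cauchy--Schwarz inequality on $I\times I$ and the bounds $\lambda_i,\lambda_j$ elsewhere. This gives
\[
\sum_{i,j}\sqrt{p_{ij}q_{ij}}\le|I|\mu+C\bigl(|I|\sqrt\mu+1\bigr).
\]
By \eqref{E:CS}, $\A(G;S_{ij})\le2\pi\sqrt{p_{ij}q_{ij}}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:area}
Let $F\in\C[x,y]$ be two-dimensional and of degree at most $d$, where $d\ge2$. Suppose that $\Delta(F)$ has at most $V$ vertices, that the vertex coefficients have modulus at least $1$, and that $\m(F)\le d$. Then
\[
\A\bigl(F;(\C^\times)^2\bigr)\le CV(1+\m(F))\log d.
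\]
\end{lemma}

\begin{proof}
Write $X=(x,y)$. Let $v$ be a vertex, let $\alpha,\beta$ be the vectors from $v$ to the adjacent vertices, and put
\[
U_v=\{|X^\alpha|<1,\ |X^\beta|<1\}.
\]
The closures of the $U_v$ cover $(\C^\times)^2$. Their boundaries contribute nothing to $\A$. Indeed, on a component of $Z(F)$ where $X^\alpha$ is nonconstant, the set $|X^\alpha|=1$ has measure zero, and on a component where it is constant, the form $\d\arg x\wedge\d\arg y$ vanishes. It is therefore enough to bound each $\A(F;U_v)$.

The homomorphism $\pi(X)=(X^\alpha,X^\beta)$ has degree $\delta=|\det(\alpha,\beta)|\le2d^2$. Put $F_v=X^{-v}F$ and define $G$ by
\[
G(\pi(X))=\prod_{\zeta\in\ker\pi}F_v(\zeta X).
\]
Each exponent of $F_v$ has the form $s\alpha+t\beta$ with $0\le s,t\le2d^2/\delta$. Hence $G$ is a polynomial of degree at most $2d^2$. Moreover, $G(0,0)=c_v^\delta$ and $\m(G)=\delta\,\m(F)$, so Lemma~\ref{L:bidisc} applies with $\mu=\delta\,\m(F)$.

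The divisor $Z(G)$ is the push-forward of $Z(F)$, and $\pi$ multiplies the form $|\d\arg x\wedge\d\arg y|$ by $\delta$. Consequently,
\[
\A(F;U_v)=\frac1\delta\,\A\bigl(G;\{|z|<1,\ |w|<1\}\bigr)\le C(1+\m(F))\log d.\qedhere
\]
\end{proof}

\subsection{The case of two variables}
\begin{lemma}\label{L:two}
Let $F$ be as in Lemma~\ref{L:area}, but without the assumption $\m(F)\le d$. Suppose that $\Delta(F)$ has no vertical edge. Let $Q$ be the boundary product along the lower boundary $v_0,\ldots,v_r$ of $\Delta(F)$, taken from left to right. Then
\[
\int_{\T^2}\bigl|\log|F/Q|\bigr|\le CV(1+\m(F))\log^2d.
\]
\end{lemma}

\begin{proof}
Put $m=\m(F)\ge0$. By \eqref{E:facts}, $0\le\m(F_{\tau_j})\le m$ and $\m(Q)\le rm$. If $m>d$, then
\[
\int_{\T^2}\bigl|\log|F|\bigr|=2\int_{\T^2}\log^+|F|-m\le m+4d\log2\le4m.
\]
The same bound holds for each $F_{\tau_j}$, and $0\le\log|c_{v_j}|\le m$, so the lemma is clear. We may thus assume $m\le d$.

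As polynomials in $x$, both $F$ and $Q$ have the lowest and highest terms of $F$, which are the monomials at $v_0$ and $v_r$. So for every $y\ne0$ they have the same number $N\le d$ of nonzero roots.

For all but finitely many $\theta\in[0,2\pi)$, the nonzero roots of $F(\,\cdot\,,se^{i\theta})$ are given by analytic functions $x_1(s),\ldots,x_N(s)$ on $0<s\le1$. If the edge $\tau_j$ has slope $\lambda$, then for some real $\kappa$ we have, as $s\to0$,
\[
s^{-\kappa}F(s^{-\lambda}\xi,se^{i\theta})\longrightarrow F_{\tau_j}(\xi,e^{i\theta}),
\]
locally uniformly in $\xi\in\C^\times$. By Hurwitz's theorem, the nonzero roots $\xi_1,\ldots,\xi_N$ of $Q(\,\cdot\,,e^{i\theta})$ can be numbered so that $\arg x_\nu(s)\to\arg\xi_\nu$ modulo $2\pi$. Let $\delta_\nu\in[0,\pi]$ be the angle between $x_\nu(1)$ and $\xi_\nu$. Then
\[
\sum_\nu\delta_\nu\le W(\theta):=\sum_\nu\int_0^1\left|\frac{\partial}{\partial s}\arg x_\nu(s)\right|\d s.
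\]
Using $(s,\theta)$ as coordinates on the sheets of $Z(F)$, we see that
\begin{equation}\label{E:W}
\int_0^{2\pi}W(\theta)\,\d\theta=\A\bigl(F;\{|y|<1\}\bigr)\le CV(1+m)\log d,
\end{equation}
by Lemma~\ref{L:area}.

It remains to convert angles into logarithms. If $|x|=|u|=1$ and $\rho>0$, then $|x-\rho u|^2=(1-\rho)^2+\rho|x-u|^2$. Let $p(x)$ be a Laurent polynomial with extreme coefficients $c,c'$ and nonzero roots $\rho_\nu u_\nu$. Since $\prod\rho_\nu=|c/c'|$, we have on $\T$
\begin{equation}\label{E:radial}
\log|p(x)|=\tfrac12\log|cc'|+\sum_\nu\log|x-u_\nu|+E_p(x),\qquad E_p\ge0.
\end{equation}
Integrating shows that $\int_\T E_p=\m(p)-\frac12\log|cc'|$.

Next, let $u,u'\in\T$ make an angle $\delta$. The function $\bigl|\log|(x-u)/(x-u')|\bigr|$ has integral $O(\delta)$ over the arc $|x-u|\le2\delta$, and it is $O(\delta/|x-u|)$ elsewhere. Hence
\begin{equation}\label{E:shift}
\int_\T\left|\log\left|\frac{x-u}{x-u'}\right|\right|\le C\delta\log\frac{2\pi}{\delta}\le C\left(\delta\log d+\frac1d\right).
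\end{equation}
Apply \eqref{E:radial} to $F(\,\cdot\,,e^{i\theta})$ and $Q(\,\cdot\,,e^{i\theta})$. They have the same $c,c'$, with $|cc'|\ge1$. Subtracting, using \eqref{E:shift}, and averaging over $\theta$, we obtain
\[
\int_{\T^2}\bigl|\log|F/Q|\bigr|\le\m(F)+\m(Q)+C\left(1+\log d\int_0^{2\pi}W(\theta)\,\d\theta\right).
\]
Now \eqref{E:W} proves the lemma.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{T:Stable}]
If $P$ has dimension at most one, take $Q=P$. Otherwise let $B=[-D,D]^n\cap\Z^n$. We choose $a,b\in\Z^n$ so that the map $\lambda(\gamma)=(a\cdot\gamma,\,b\cdot\gamma)$ has the following properties:
\begin{itemize}
\item[(i)] $a\cdot\gamma\ne0$ for all nonzero $\gamma\in B$;
\item[(ii)] $\det(\lambda(\gamma),\lambda(\gamma'))\ne0$ for all linearly independent $\gamma,\gamma'\in B$.
\end{itemize}
These conditions express the non-vanishing of a nonzero polynomial in $(a,b)$ of degree at most $3(2D+1)^{2n}$. We can therefore take all entries of $a$ and $b$ in $[0,3(2D+1)^{2n}]$.

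For $\zeta\in\T^n$, put
\[
F_\zeta(x,y)=P(\zeta_1x^{a_1}y^{b_1},\ldots,\zeta_nx^{a_n}y^{b_n}).
\]
Its degree is at most some $d$ with $\log d\le Cn\log D$. By (i) and (ii), its Newton polygon is $\lambda(\Delta(P))$, which is two-dimensional and has no vertical edge. For the same reason, the face of $\Delta(P)$ lying over a vertex of this polygon is a vertex, and the face lying over an edge is an edge. So the lower boundary of the polygon lifts to a path of edges of $\Delta(P)$, independent of $\zeta$.

Let $Q$ be the boundary product of $P$ along this path. The same substitution turns $Q$ into the boundary product of $F_\zeta$ used in Lemma~\ref{L:two}. We apply that lemma and integrate over $\zeta$. By translation invariance, the left-hand side becomes $\int_{\T^n}\bigl|\log|P/Q|\bigr|$, and the average of $\m(F_\zeta)$ is $\m(P)$.
\end{proof}

\section{Predicting Taylor coefficients}\label{S:predict}
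In this section all functions are rational functions of one variable $z$, holomorphic at $0$. For such a function $g=\sum g_kz^k$, put
\[
N(g)=\sum_\rho\log\frac1{|\rho|},\qquad T(g)=N(g)+\frac12\int_\T\log(1+|g|^2),
\]
where $\rho$ runs over the poles in $|z|<1$, with multiplicity. The first lemma is in the spirit of Szeg\H{o}'s prediction theory and of the work of Salem \cite{Salem} and Cantor \cite{Cantor}. Its essential feature is that the predictors do not depend on $g$.

\begin{lemma}\label{L:sum}
There are functions $\pi_k:\C^k\to\C$, $k\ge0$, such that every $g$ satisfies
\[
\sum_{k\ge0}|g_k-\pi_k(g_0,\ldots,g_{k-1})|^2\le e^{4T(g)}.
\]
\end{lemma}

\begin{proof}
Let $H^2$ be the Hardy space of the disc, and put
\[
L_k=\{(u,v)\in H^2\oplus H^2: u\equiv gv\bmod z^k\}.
\]
Let $\xi_k=(u,v)$ be the element of least norm in the closed affine subspace of $L_k$ defined by $v(0)=1$. It depends only on $g_0,\ldots,g_{k-1}$, and so does
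\[
\pi_k:=u_k-\sum_{j<k}g_jv_{k-j}.
\]
The affine subspaces decrease with $k$. Hence, with $E_k=\|\xi_k\|^2$, we have $\|\xi_{k+1}-\xi_k\|^2=E_{k+1}-E_k$.

Write $g=p/q$ in lowest terms. By the Fej\'er--Riesz theorem, there is a polynomial $h$ without zeros in the closed disc such that $|h|^2=|p|^2+|q|^2$ on $\T$. The functions $U=p/h$ and $W=q/h$ satisfy $U=gW$, and $|U|^2+|W|^2=1$ on $\T$. Jensen's formula gives $|W(0)|=e^{-T(g)}$. As $(U,W)/W(0)$ lies in all our affine subspaces, $E_k\le e^{2T(g)}$.

For $(u,v)\in L_k$, let $\ell_k(u,v)$ be the coefficient of $z^k$ in $u-gv$. Then $W(0)\ell_k(u,v)$ is the coefficient of $z^k$ in $uW-Uv$. On $\T$ we have $|uW-Uv|^2\le|u|^2+|v|^2$, whence
\[
|\ell_k(u,v)|\le e^{T(g)}\|(u,v)\|.
\]
Now $\ell_k(\xi_k)=\pi_k-g_k$ and $\ell_k(\xi_{k+1})=0$. Therefore
\[
|g_k-\pi_k|^2\le e^{2T(g)}(E_{k+1}-E_k),
\]
and we sum over $k$.
\end{proof}

Applied directly to $P/Q$, this lemma would lose the exponential of the bound in Theorem~\ref{T:Stable}, which is too much. We apply it to the logarithmic derivative instead, one dyadic range of coefficients at a time. The next statement is a form of the lemma on the logarithmic derivative, as in Gol'dberg and Grinshtein \cite{GG}. We include the short proof.

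\begin{lemma}\label{L:logder}
Let $f(0)=1$. Suppose that
\begin{equation}\label{E:hyp}
N(f)+N(1/f)\le b,\qquad\int_\T\log^+|f|\le\Lambda,\qquad\Lambda\ge1+b.
\end{equation}
Let $J\ge1$ and $r=e^{-1/J}$, and put
\[
g(z)=\frac1{J\Lambda}\,\frac{rzf'(rz)}{f(rz)}.
\]
Then $T(g)\le b+C$.
\end{lemma}

\begin{proof}
The poles of $g$ are simple and come from the zeros and poles of $f$, so $N(g)\le b$. Since $\log(1+s^2)\le C\sqrt s$, it suffices to show that $\int_\T|g|^{1/2}\le C$.

Let $R=e^{-1/(2J)}$. The Nevanlinna characteristic is increasing in the radius and is the same for $f$ and $1/f$. So the mean of $\bigl|\log|f|\bigr|$ on $|\zeta|=R$ is at most $2(\Lambda+b)\le4\Lambda$. Also, $f$ has at most $2Jb$ zeros and poles $\rho$ in $|z|<R$. The Poisson--Jensen formula, with $\zeta=Re^{i\theta}$, gives
\[
\frac{zf'(z)}{f(z)}=\int_0^{2\pi}\frac{2z\zeta}{(\zeta-z)^2}\log|f(\zeta)|\frac{\d\theta}{2\pi}+\sum_{|\rho|<R}\pm\left(\frac z{z-\rho}+\frac{\bar\rho z}{R^2-\bar\rho z}\right).
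\]
On $|z|=r$, the mean of $|2z\zeta/(\zeta-z)^2|$ is $2rR/(R^2-r^2)\le2J$. The integral therefore has mean modulus at most $8J\Lambda$.

Write $z=ru$ with $u\in\T$. Up to a sign and an additive constant $0$ or $\pm1$, each fraction in the sum is $1/(1-cu)$ or its complex conjugate, with $|c|\le1$. A sum $h$ of $s\geq 1$ functions $1/(1-cu)$ has positive real part in the disc and $h(0)=s$. Hence
\[
\int_\T|h|^{1/2}\le\sqrt2\int_\T\Re h^{1/2}=\sqrt{2s}.
\]
Grouping the fractions into four such sums, we find that $|zf'/f|^{1/2}$ has mean at most $C\sqrt{J\Lambda}$ on $|z|=r$.
\end{proof}

We can now count. The last step below, in which an object is recovered from the mistakes of a fixed predictor, is familiar from learning theory \cite{Littlestone}.

\begin{proposition}\label{P:count}
Let $\mathcal K$ be a set of $N$ positive integers that meets at most $S$ of the intervals $[2^j,2^{j+1})$. Let $\mathcal F$ be a finite set of rational functions with real coefficients, each satisfying $f(0)=1$ and \eqref{E:hyp}. Suppose that the difference of any two distinct members of $\mathcal F$ has leading Taylor term $cz^k$ with $k\in\mathcal K$ and $|c|\ge\delta>0$. Then
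\[
\log|\mathcal F|\le Ce^{4b}\,\frac{\Lambda^2}{\delta^2}\,S\log(N+1).
\]
\end{proposition}

\begin{proof}
Let $J$ be a power of $2$, and let $g$ be attached to $f=\sum f_kz^k$ as in Lemma~\ref{L:logder}. Then $g_0=0$, and $g_k$ is $kr^kf_k/(J\Lambda)$ plus a polynomial in $f_1,\ldots,f_{k-1}$ that does not depend on $f$. For $J\le k<2J$ we may therefore write
\[
g_k-\pi_k(g_0,\ldots,g_{k-1})=\frac{kr^k}{J\Lambda}\bigl(f_k-\sigma_k(f_1,\ldots,f_{k-1})\bigr),
\]
with a function $\sigma_k$ independent of $f$. In this range $kr^k/J\ge e^{-2}$. We apply Lemmas~\ref{L:sum} and~\ref{L:logder} on each of the $S$ intervals and obtain
\begin{equation}\label{E:errors}
\sum_{k\in\mathcal K}|f_k-\sigma_k(f_1,\ldots,f_{k-1})|^2\le Ce^{4b}\Lambda^2S\qquad(f\in\mathcal F).
\end{equation}

Fix $k\in\mathcal K$ and the first $k-1$ coefficients. The $k$th coefficients of the members of $\mathcal F$ that begin in this way form a $\delta$-separated set of real numbers. Number them $0,1,2,\ldots$ in order of increasing distance from $\sigma_k$, breaking ties in a fixed way, and let $j_k(f)$ be the number given to $f_k$. There are $j_k(f)+1$ of these real numbers within distance $|f_k-\sigma_k|$ of $\sigma_k$, so $j_k(f)\,\delta\le2|f_k-\sigma_k|$. By \eqref{E:errors},
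\[
\sum_{k\in\mathcal K}j_k(f)\le\sum_{k\in\mathcal K}j_k(f)^2\le s:=Ce^{4b}\Lambda^2S/\delta^2.
\]
Two distinct members of $\mathcal F$ first differ at some $k\in\mathcal K$, and they then have different values of $j_k$. So $f$ is determined by the sequence $(j_k(f))_{k\in\mathcal K}$. There are at most $(N+1)^s$ sequences of $N$ nonnegative integers with sum at most $s$.
\end{proof}

\section{Proof of Theorems~\ref{T:Main} and~\ref{T:Height}}\label{S:count}
We reduce to one variable by the substitution in \eqref{E:Lawton}. The parameter $K$ will be very large, but its size does not affect the count, because the exponents that occur fill only a few dyadic intervals. For a nonzero Laurent polynomial $R$ and large $K$, let $\widetilde R$ be $R_K$ divided by its lowest term. This operation is multiplicative, and $\widetilde R(0)=1$. The lowest term of $R_K$ comes from a vertex of $\Delta(R)$.

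\subsection{The upper bounds}
\begin{proof}[Proof of Theorem~\ref{T:Main}]
Let $\mathcal P$ be the set to be counted, and put $m=\log M$. By \eqref{E:facts}, $\mathcal P$ is finite, so one $K$ can be taken large enough for all its members. The vertex coefficients of each $P\in\mathcal P$ lie between $1$ and $M$ in absolute value. Choose a boundary product $Q$ as in Theorem~\ref{T:Stable}. It involves $r\le V-1$ edges and has $\M(Q)\le M^V$. Put
\[
f_P=\widetilde P/\widetilde Q=\widetilde P\Big/\prod_{j=1}^r\widetilde{P_{\tau_j}},\qquad\mathcal F=\{f_P:P\in\mathcal P\}.
\]
We check the hypotheses of Proposition~\ref{P:count}.

By Jensen's formula, $N(1/\widetilde P)=\m(\widetilde P)\le\m(P_K)$, and this is at most $m+1$ by \eqref{E:Lawton}. Since $P_{\tau_j}$ is one-dimensional, the substitution does not change its measure, and $N(1/\widetilde{P_{\tau_j}})\le m$. We may thus take
\[
b=Vm+1.
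\]
On $\T$ we have $|f_P|\le M^V|P_K/Q_K|$. On $\T^n$, the function $|P|^2+|Q|^2$ is a Laurent polynomial. Applying \eqref{E:Lawton} to it and to $Q$ gives
\[
\lim_{K\to\infty}\int_\T\log\bigl(1+|P_K/Q_K|^2\bigr)=\int_{\T^n}\log\bigl(1+|P/Q|^2\bigr).
\]
By Theorem~\ref{T:Stable}, \eqref{E:hyp} holds for large $K$ with
\[
\Lambda=CV(1+m)(n\log D)^2.
\]

Let $P^*$ be another member of $\mathcal P$, with boundary product $Q^*$. If $f_P\ne f_{P^*}$, then the leading Taylor term of their difference is the lowest term of
\begin{equation}\label{E:cross}
\widetilde P\,\widetilde{Q^*}-\widetilde{P^*}\,\widetilde Q.
\end{equation}
Each of the two products has a common denominator that is a product of at most $V$ vertex coefficients. We may thus take $\delta=M^{-2V}$. The exponents in \eqref{E:cross} have the form
\begin{equation}\label{E:exp}
\gamma_1+\gamma_2K+\cdots+\gamma_nK^{n-1},\qquad\gamma_i\in\Z,\quad|\gamma_i|\le VD.
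\end{equation}
Let $\mathcal K$ be the set of positive integers of this form, so that $N\le(2VD+1)^n$. For large $K$, an element of $\mathcal K$ whose last nonzero digit is $\gamma_i$ lies in $[K^{i-1}/2,\,2VDK^{i-1}]$. Hence $S\le Cn\log(VD)$. Proposition~\ref{P:count} now gives
\[
\log|\mathcal F|\le CM^{8V}V^2(1+m)^2(n\log D)^4\bigl(n\log(VD)\bigr)^2\le C(2M)^{9V}(n\log D)^6.
\]

It remains to recover $P$ from $f_P$. Suppose that \eqref{E:cross} vanishes. For $K>2VD$, the digits in \eqref{E:exp} are unique, so $PQ^*$ and $P^*Q$ differ by a nonzero constant times a monomial. In the factorial ring $\Q[x_1^{\pm1},\ldots,x_n^{\pm1}]$, all irreducible factors of $Q$ and $Q^*$ are one-dimensional, and no irreducible factor of $P$ or $P^*$ is. Hence $P^*=cx^\gamma P$. Such a $P^*$ is determined by the position and the coefficient of one chosen vertex, which leaves at most $2M(D+1)^n$ possibilities. This proves the first bound.

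If $P$ is tempered, then each $\widetilde{P_{\tau_j}}$ has rational coefficients and constant term $1$, and its zeros are roots of unity. It therefore lies in $\Z[z]$ and has no zeros in the open disc. So we may take $b=m+1$ and $\delta=M^{-2}$, with the same $\Lambda$ and $\mathcal K$. This gives
\[
\log|\mathcal F|\le CM^8V^2(1+m)^2(n\log D)^4\bigl(n\log(VD)\bigr)^2\le CV^3M^9(n\log D)^6,
\]
and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Height}]
Put $L=(D+1)^nH$. Every polynomial being counted satisfies $|P|\le L$ on $\T^n$, so we may assume $M\le L$. We repeat the preceding argument with $f_P=\widetilde P$. Now we can take
\[
b=1+\log M,\qquad\Lambda=2+\log L,\qquad\delta=M^{-2},
\]
and the digits in \eqref{E:exp} satisfy $|\gamma_i|\le D$. Proposition~\ref{P:count} gives
\[
\log|\mathcal F|\le CM^8(2+\log L)^2(n\log D)^2.
\]
As before, each $f_P$ comes from at most $2M(D+1)^n$ polynomials.
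\end{proof}

\subsection{The lower bounds}\label{S:lower}
We verify the last two lower bounds in Table~\ref{Ta:count}. First, choose integers $3^i\le a_i<\frac32\cdot3^i$ for $1\le i\le k$. Each $a_i$ exceeds the sum of its predecessors. So the products $\prod_i(1+x^{a_i})$ are distinct and have coefficients $0$ and $1$. They have measure $1$ and degree less than $3^{k+1}$, and their number is at least $\prod_i(3^i/2)$. This yields $\exp(c\log^2D)$ polynomials for large $D$, with $c>0$. In particular, the bound in Theorem~\ref{T:Height} cannot be replaced by a power of $D$.

Next, let $D$ be a power of $2$ and let $6\le M^2\le D/2$. Put $k=\lfloor M^2/2\rfloor-2$, so that $M^2/8\le k\le D/4$. For a set $A$ of $k$ lattice points in $(0,D/2)\times(0,D)$, define
\[
P_A=(x^D+1)(y^D+1)+\sum_{(i,j)\in A}\bigl(x^iy^j+x^{D-i}y^{D-j}\bigr).
\]
This polynomial is reciprocal and tempered, and $\M(P_A)\le\|P_A\|_2=\sqrt{4+2k}\le M$.

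The Newton polygon of any factor of $P_A$ is a rectangle, possibly degenerate. As $x^D+1$ and $y^D+1$ are irreducible, its sides have length $0$ or $D$. A nontrivial factorization would thus have the form $g(x)h(y)$, and this forces $P_A=(x^D+1)(y^D+1)$. Hence $P_A$ is irreducible. At least $D^2/4$ lattice points are available, so there are at least $(D^2/4k)^k\ge D^{M^2/8}$ choices of $A$.

\section{Concluding remarks}\label{S:remarks}
Theorem~\ref{T:Main} falls short of the conjectures of Boyd and Smyth in three respects. First, it shows that a polynomial of bounded measure is determined by $(\log D)^{O(1)}$ bits of data, as a lacunary polynomial is, but it does not show that the polynomial divides a lacunary one. In particular, it does not imply that the set of measures is closed. Second, the exponent is $\log^6D$ instead of $\log D$. Four of the six logarithms come from Theorem~\ref{T:Stable}, and one from treating the dyadic ranges separately. Third, the number of vertices has to be controlled. For tempered polynomials it may grow like a power of $\log D$ without changing the shape of the bound.

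Theorems~\ref{T:Main} and~\ref{T:Height} together restrict what a large family of counterexamples could look like. Fix $n$ and $M$, and suppose that there are more than $\exp((\log D)^{O(1)})$ irreducible tempered polynomials of dimension at least two, degree at most $D$ and measure at most $M$. Then, for every fixed $A$ and along a sequence of values of $D$, most of them have both more than $(\log D)^A$ vertices and a coefficient larger than $\exp((\log D)^A)$. It would be interesting to exclude this by bounding the number of vertices of an irreducible polynomial in terms of its Mahler measure.

\end{document}
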